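# A short proof that the generalized Vámos matroids are hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Brändén attached a matroid to every uniform hypergraph and proved that all these matroids are hyperbolic, and that those coming from graphs have the half-plane property. We give a short, self-contained proof of both statements. The new ingredient is that every real form of degree $2r$ lying pointwise between $e_{r-1}e_{r+1}$ and $e_r^2$ is stable, where $e_k$ is the $k$th elementary symmetric polynomial in $n>r$ variables. This is proved by counting sign changes along a line.

## 1. Introduction

Let $U=\{z\in\mathbb C:\operatorname{Im}z>0\}$. A polynomial is *stable* if it does not vanish when all its variables lie in $U$. For a set $S$, write $x^S=\prod_{i\in S}x_i$.

A matroid with set of bases $\mathcal B$ has the *weak half-plane property* if $\sum_{B\in\mathcal B}w(B)x^B$ is stable for some positive weights $w(B)$. It has the *half-plane property* if all the weights can be taken to be $1$ [3]. Matroids with the weak half-plane property are also called *hyperbolic* (see Remark 1).

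Let $H$ be an $r$-uniform hypergraph on $[n]=\{1,\dots,n\}$, and let $E=\{1,1',\dots,n,n'\}$. For $S\subseteq[n]$ put $\widehat S=\{i,i':i\in S\}$. The *generalized Vámos matroid* $V_H$ has as its bases all $2r$-subsets of $E$ except the sets $\widehat S$ with $S$ an edge of $H$. The basis exchange axiom holds because no two excluded sets differ by a single exchange.

We assume throughout that $1\le r<n$. Nothing is lost: for $r=n$ the only possible basis is $E$, and the monomial $x^E$ is stable.

**Theorem A** (Amini–Brändén [1, Theorems 6.4 and 6.5]). *For every uniform hypergraph $H$, the matroid $V_H$ has the weak half-plane property. If $H$ is a simple graph, then $V_H$ has the half-plane property.*

### Previous work

If $H$ is $K_4$ minus an edge, then $V_H$ is the Vámos matroid, which is not representable over any field. Wagner and Wei [6] proved its half-plane property with a sum-of-squares certificate. Burton, Vinzant and Youm [2] treated a ten-element extension by large sum-of-squares computations and conjectured the property for an infinite family. Theorem A, the main result of [1], contains their conjecture.

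To my knowledge, the proof in [1] is the only previous proof of Theorem A. It reduces the theorem, by polarization, to the stability of

$$
h=e_{r-1}e_{r+1}+\sum_{|S|=r}c_S\,(x^S)^2 \tag{1}
$$

for $0\le c_S\le\frac{3}{4(r+1)}$. That stability is then obtained in three stages.

1. A lifting operation on nonnegative symmetric polynomials is developed and used to refine the Laguerre–Turán inequality [1, Lemmas 8.1–8.4].
2. A second induction by lifting gives a discriminant inequality of degree $4r-2$ [1, Lemma 8.5].
3. A homotopy lemma for zeros is applied to a deformation of (1) in $2r+3$ additional variables. Degenerate cases are analysed, and the proof ends with Hurwitz's theorem and the relation between hyperbolicity cones and stability [1, Lemma 9.1 and Theorem 9.4].

### What is new

We keep the polynomial (1) and the polarization step, both of which come from [1]. We replace the first stage by a short induction and dispense with the other two. In their place we prove the following.

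**Theorem B.** *Let $1\le r<n$, and let $h\in\mathbb R[x_1,\dots,x_n]$ be homogeneous of degree $2r$. If*

$$
e_{r-1}(x)\,e_{r+1}(x)\ \le\ h(x)\ \le\ e_r(x)^2\qquad\text{for all }x\in\mathbb R^n,
$$

*then $h$ is stable.*

The idea is that $h\ge0$ where $e_{r+1}$ vanishes and $h\le0$ where $e_r$ vanishes. On a generic line with positive direction, the $r+1$ zeros of $e_{r+1}$ alternate with the $r$ zeros of $e_r$. This forces all $2r$ zeros of $h$ on the line to be real.

Theorem B shows that (1) is stable in the larger range $0\le c_S\le\frac1{r+1}$, so it also strengthens [1, Theorem 9.4].

The tools are classical. The identities (2) below are standard, and sum-of-squares proofs of Newton-type inequalities have a long history (see [4, Chapter II]). The sign-change argument is the one used for Sturm sequences; see [5, §2] for its use with hyperbolic polynomials. Lemma 2 is the quadratic case of the Grace–Walsh–Szegő theorem, proved by Laguerre's polar derivative argument. We prove all of these facts as we need them, so the argument relies only on the intermediate value theorem and the fundamental theorem of algebra.

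## 2. An inequality

Let $e_k=\sum_{S\subseteq[n],\,|S|=k}x^S$, so that $e_0=1$, and $e_k=0$ for $k<0$ or $k>n$. Put

$$
D_k=e_k^2-e_{k-1}e_{k+1},\qquad Q_k=\sum_{|S|=k}(x^S)^2 .
$$

**Lemma 1.** *For every $k\ge0$ we have $D_k\ge Q_k/(k+1)$ on $\mathbb R^n$.*

*Proof.* Write $f^{(i)}$ for the polynomial $f$ with $x_i$ set to $0$. Comparing monomials gives

$$
e_j=e_j^{(i)}+x_ie_{j-1}^{(i)},\qquad
j\,e_j=\sum_i x_ie_{j-1}^{(i)},\qquad
j\,Q_j=\sum_i x_i^2Q_{j-1}^{(i)} . \tag{2}
$$

We have $D_0=Q_0=1$. For $k\ge1$, the identities (2) and induction on $k$ give

$$
\begin{aligned}
(k+1)D_k-e_k^2
&=ke_k\cdot e_k-(k+1)e_{k+1}\cdot e_{k-1}\\
&=\sum_i x_i\bigl(e_{k-1}^{(i)}\,e_k-e_k^{(i)}\,e_{k-1}\bigr)\\
&=\sum_i x_i^2\,D_{k-1}^{(i)}
\ \ge\ \frac1k\sum_i x_i^2\,Q_{k-1}^{(i)}\ =\ Q_k .
\end{aligned}
$$

Since $e_k^2\ge0$, the lemma follows. ∎

The last display also reproves the refined Laguerre–Turán inequality $ke_k^2-(k+1)e_{k-1}e_{k+1}\ge Q_k$ of [1, Lemma 8.4].

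## 3. Proof of Theorem B

Every point of $U^n$ has the form $a+\sqrt{-1}\,v$ with $a\in\mathbb R^n$ and $v\in\mathbb R_{>0}^n$. Since $h(v)\ge e_{r-1}(v)e_{r+1}(v)>0$, it suffices to prove

$$
|h(a+\sqrt{-1}\,v)|\ \ge\ h(v). \tag{3}
$$

By continuity we may assume that the ratios $a_i/v_i$ are distinct.

For $0\le k\le r+1$ put $p_k(t)=e_k(a+tv)$. This polynomial has degree $k$ and positive leading coefficient $e_k(v)$. For real $t$, the vector $a+tv$ has at least $n-1\ge r$ nonzero coordinates, so $Q_k(a+tv)>0$ for $1\le k\le r$. By Lemma 1,

$$
p_{k-1}(t)\,p_{k+1}(t)<p_k(t)^2\qquad(t\in\mathbb R,\ 1\le k\le r). \tag{4}
$$

**The zeros of $p_r$ and $p_{r+1}$ alternate.** Let $1\le k\le r$. Suppose that $p_k$ has real zeros $t_1>\dots>t_k$ and that $p_{k-1}(t_j)$ has sign $(-1)^{j-1}$ for each $j$. This holds for $k=1$, since $p_0=1$.

By (4), $p_{k+1}(t_j)$ has sign $(-1)^j$. Moreover, $p_{k+1}$ is positive near $+\infty$ and has sign $(-1)^{k+1}$ near $-\infty$. Hence it has real zeros $s_1,\dots,s_{k+1}$ with

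$$
s_1>t_1>s_2>\dots>s_k>t_k>s_{k+1}. \tag{5}
$$

It follows that $p_k(s_j)=e_k(v)\prod_l(s_j-t_l)$ has sign $(-1)^{j-1}$, which is the hypothesis for $k+1$. By induction, (5) holds for $k=r$. From now on, $t_j$ and $s_j$ denote the zeros of $p_r$ and $p_{r+1}$, respectively.

**Counting sign changes.** To make the inequalities strict, take $0<\varepsilon<1$ and set

$$
h_\varepsilon=(1-\varepsilon)h+\varepsilon\,\frac{e_{r-1}e_{r+1}+e_r^2}{2},
\qquad q(t)=h_\varepsilon(a+tv).
$$

The polynomial $q$ has degree $2r$ and leading coefficient $h_\varepsilon(v)>0$. The hypothesis on $h$ and (4) give

$$
p_{r-1}\,p_{r+1}<q<p_r^2\quad\text{on }\mathbb R .
$$

So $q$ is positive at every $s_j$ and negative at every $t_j$. By (5), it has $2r$ distinct real zeros $\rho_1,\dots,\rho_{2r}$. Therefore

$$
|h_\varepsilon(a+\sqrt{-1}\,v)|=|q(\sqrt{-1})|
=h_\varepsilon(v)\prod_{j=1}^{2r}|\sqrt{-1}-\rho_j|\ \ge\ h_\varepsilon(v).
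$$

Letting $\varepsilon\to0$ gives (3). ∎

## 4. Proof of Theorem A

**Lemma 2.** *If a stable polynomial has degree at most two in $x_i$, then replacing the powers $1,\ x_i,\ x_i^2$ by $1,\ (x_i+x_{i'})/2,\ x_ix_{i'}$, where $x_{i'}$ is a new variable, gives a stable polynomial.*

*Proof.* Fix the other variables in $U$. This leaves a polynomial $f(x_i)$ of degree at most two with no zero in $U$. The value of the new polynomial at $(x_i,x_{i'})=(y,z)\in U^2$ is

$$
f(y)+\tfrac12(z-y)f'(y)\ =\ f(z)+\tfrac12(y-z)f'(z).
$$

If this value is zero, then $y\ne z$, the polynomial $f$ is not constant, and

$$
\frac{f'(y)}{f(y)}=\frac{2}{y-z}=-\frac{f'(z)}{f(z)} .
$$

But $f'(\zeta)/f(\zeta)=\sum_\rho(\zeta-\rho)^{-1}$, where $\rho$ runs over the zeros of $f$ with multiplicity. Since $\operatorname{Im}\rho\le0$, this sum has negative imaginary part at both $\zeta=y$ and $\zeta=z$, a contradiction. ∎

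*Proof of Theorem A.* Let $h$ be as in (1), with $0\le c_S\le\frac1{r+1}$. By Lemma 1,

$$
e_{r-1}e_{r+1}\ \le\ h\ \le\ e_{r-1}e_{r+1}+\frac{Q_r}{r+1}\ \le\ e_r^2\qquad\text{on }\mathbb R^n,
$$

so $h$ is stable by Theorem B. Apply Lemma 2 to $4h$ for $i=1,\dots,n$ in turn. The result is a stable polynomial

$$
P=\sum_{B\subseteq E,\ |B|=2r}w(B)\,x^B .
$$

To compute $w(B)$, let $A$ be the set of $i\in[n]$ such that $B$ contains both $i$ and $i'$. Let $T$ be the set of $i$ such that $B$ contains exactly one of them. Then $|A|=r-j$ and $|T|=2j$ for some $j\ge0$. The monomial $x^B$ arises only from $(x^A)^2x^T$, and it does so with the factor $4^{-j}$.

A factorization $(x^A)^2x^T=x^Ix^J$ with $|I|=r-1$ and $|J|=r+1$ amounts to a choice of the $(j-1)$-subset $I\setminus A$ of $T$. The coefficient of $(x^A)^2x^T$ in $e_{r-1}e_{r+1}$ is therefore $\binom{2j}{j-1}$ for $j\ge1$, and $0$ for $j=0$. Hence

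$$
w(B)=
\begin{cases}
4^{1-j}\dbinom{2j}{j-1}&\text{if } j\ge1,\\[8pt]
4c_A&\text{if } j=0,\text{ that is, } B=\widehat A .
\end{cases}
\tag{6}
$$

Now take $c_S=0$ if $S$ is an edge of $H$, and $c_S=\frac{3}{4(r+1)}$ otherwise. By (6), $w(B)$ is positive when $B$ is a basis of $V_H$ and zero otherwise. Thus $V_H$ has the weak half-plane property.

If $r=2$, then $j\in\{0,1,2\}$, and the corresponding weights of bases are $4\cdot\frac14$, $\binom20$ and $\frac14\binom41$. All three equal $1$, so $V_H$ has the half-plane property. ∎

## 5. Remarks

**Remark 1 (the definition of hyperbolic).** In [1], a matroid is called hyperbolic if its rank function is

$$
X\mapsto\deg_t\, g\Bigl(\mathbf e+t\sum_{i\in X}\mathbf v_i\Bigr),
$$

where $g$ is a real form with $g(\mathbf e)\neq0$, and the zeros of $t\mapsto g(t\mathbf e-x)$ are real for every real $x$ and nonnegative for each $x=\mathbf v_i$. This is equivalent to the weak half-plane property [1, §3].

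For $V_H$ it can be checked directly. Take $g=P$, let $\mathbf e$ be the all-ones vector, and let the $\mathbf v_i$ be the standard basis vectors of $\mathbb R^E$. Then $P(\mathbf e)>0$, and the zeros are real because $P$ is real and stable. For $t<0$, every coordinate of $t\mathbf e-\mathbf v_i$ is negative, so $P$ does not vanish there. Finally,

$$
P\Bigl(\mathbf e+t\sum_{i\in X}\mathbf v_i\Bigr)=\sum_B w(B)(1+t)^{|B\cap X|}.
$$

Its degree is the maximum of $|B\cap X|$ over all bases $B$, which is the rank of $X$.

**Remark 2 (why graphs are special).** For $j=1,2,3$, the weights in (6) are $1,\ 1,\ \frac{15}{16}$. The value $j=3$ first occurs for $r=3$ and $n=6$. Weights are indeed needed there: the matroid of the complete $3$-uniform hypergraph on six vertices does not have the half-plane property [1, §6].
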